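\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\mathop{\rm sech}}
\newcommand{\E}{{\cal E}}
\newcommand{\Pol}{{\cal P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\title{Exponentially Long-Lived Light Bullets in Self-Induced-Transparency Waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that planar and fiber waveguides, uniformly doped with two-level atoms, carry light bullets over distances that are exponentially large in the pulse duration. The bullets are exact finite-energy solutions of the Maxwell-Bloch equations with diffraction, and they stay exponentially close to a rigid blue-detuned pulse. Over the same distances, linearized perturbations grow at most cubically. The result covers the index profile proposed by Blaauboer, Kurizki and Malomed, as well as weak guides of arbitrary shape in two and three dimensions.
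\end{abstract}
\maketitle

A light bullet (LB) is a pulse that resists both dispersion and diffraction \cite{silb}. Self-induced transparency (SIT) \cite{mcc} is a natural mechanism for it, since a plane SIT pulse crosses a resonant absorber without loss. Approximate LBs have been proposed for uniform SIT media and for resonant Bragg structures \cite{bmk,kur}, and also for graded-index Kerr media \cite{rag}. Blaauboer, Kurizki and Malomed \cite{bkm} proposed to guide an SIT bullet by a transverse modulation of the refractive index. Their evidence was an ansatz valid near the axis of one planar profile, together with simulations. The difficulty is that a guided field drives different atoms through different angles, so that pulse areas in a guide behave quite differently from those of plane waves \cite{moi}.

To our knowledge, neither persistence nor stability has been proved for any of these SIT bullets. The closest rigorous results concern wave equations in one space dimension, where modulating pulses with small tails exist over polynomially \cite{dps} or exponentially \cite{gs} long intervals, and the spectral stability of small Dirac solitons \cite{bc}. Here we prove exponentially long persistence of guided SIT bullets in two and three dimensions (2D and 3D), together with stability bounds over the whole of that range.

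We consider the lossless Maxwell-Bloch equations
\begin{equation}
m\E_\tau+\E_z-i\Delta\E-ig\E=\Pol,\qquad
\Pol_\tau=\E W,\qquad W_\tau=-\re(\E^*\Pol).
\label{mb}
\end{equation}
Here $\E$, $\Pol$ and $W$ are the field, polarization and inversion, and $\Delta$ acts on the transverse variable $x\in\mathbb R^d$, $d=1,2$. The index contrast $g(x)=n^2(x)-1\ge0$ is bounded, compactly supported and not zero, and $m=1+\nu g$ with $\nu\ge0$. The model of Ref.~\cite{bkm} has $d=1$ and $\nu=1$. For $\nu=0$ the guide does not affect the group delay.

The pulse of Ref.~\cite{bkm} cannot itself be a lossless mode. On a plane $z={\rm const}$ its field is $2\alpha\sech(\alpha\tau)\sech(\beta x)$, with energy $\frac12\iint|\E|^2d\tau\,dx=8\alpha/\beta$. The Bloch equations show that this real field leaves the atoms with $W=-\cos(2\pi\sech\beta x)$. By Eqs.~(\ref{mb}), the energy lost per unit length is $\int(1+W)\,dx$. The integrand is at least $1$ where $\frac14\le\sech\beta x\le\frac34$, a set of length greater than $2.5/\beta$. The relative loss rate at that plane therefore exceeds $0.3/\alpha$, whatever the index profile. We look instead for a detuned pulse, which atoms on the axis and in the wings can all follow back to the ground state.

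Let $-\Lambda_j(\omega)<0$ be the eigenvalues of $H_\omega=-\Delta-(1+\nu\omega)g$, labeled analytically, with $j=1$ the fundamental mode. The set $\Sigma$ of linear waves $e^{i(kz-\omega\tau)}$ consists of the line $\omega=0$, the continuum $k\le\omega-1/\omega$, and the guided branches
\begin{equation}
k=K_j(\omega)=\omega-1/\omega+\Lambda_j(\omega),\qquad K_j'=\langle m\rangle+\omega^{-2},
\label{disp}
\end{equation}
where $\langle\cdot\rangle$ is the average over the mode. Fix a detuning $\omega_0>0$, and put
\[
k_0=K_1(\omega_0),\qquad v=1/K_1'(\omega_0),\qquad c_-=1/v-\sup m,\qquad c_+=1/v-1 .
\]
Let ${\cal C}$ be the set of guided waves $(\omega,K_j(\omega))$ that move with the carrier, $vK_j'(\omega)=1$. By (\ref{disp}), their frequencies lie in $I=\{\omega:\,c_-\le\omega^{-2}\le c_+\}$. We impose three conditions, all on the linear guide.

(i) $K_1''(\omega_0)<0$ and $c_->0$.

(ii) No mode is at cutoff in $I$: for $\omega\in I$, the equation $H_\omega u=0$ has no bounded solution $u\neq0$.

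(iii) ${\cal C}$ is finite, and for each $(\omega,k)\in{\cal C}$ other than the carrier, the four-wave-mixing partner $(2\omega_0-\omega,2k_0-k)$ lies outside $\Sigma$.

We verify below that they hold in each of the following cases.

(A) The model and profile of Ref.~\cite{bkm}: $d=\nu=1$ and $g=\beta^2\max(2\sech^2\beta x-1,0)$, with $0<\beta\le1/2$ and $\omega_0=6/5$. This includes the value $\beta=1/2$ used there.

(B) Weak guides of any shape: $d=1,2$, $\nu=1$ and $g=\beta^2g_1(\beta x)$, with any $\omega_0>1$ outside a discrete set and all sufficiently small $\beta$.

(C) Any guide with no mode at cutoff, for $d=1,2$ and $\nu=0$, with all but finitely many $\omega_0>8/(3\Lambda_1)$.

To state the result we describe the atoms by the Holstein-Primakoff amplitude $b$,
\[
i\Pol=b\sqrt{1-|b|^2/4},\qquad W=-1+|b|^2/2 .
\]
Let $\varphi>0$ be the fundamental mode at $\omega_0$, with $\int\varphi^2dx=1$, and let $\Gamma=-\omega_0^3K_1''(\omega_0)/2$. Unmarked norms are $L^2$ norms.

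{\bf Theorem.} {\it Assume (i)--(iii). There are $c,C>0$ such that, for every sufficiently small $\alpha>0$, there is a rigid pulse
\begin{equation}
(\E,b)=e^{i[k_0z-(\omega_0-\ep^2)\tau]}\,U(z-v\tau,x),\qquad \ep^2=\Gamma v\alpha^2/\omega_0^3,
\label{rigid}
\end{equation}
with $U\in H^2(\mathbb R^{1+d})$ and the following properties.

(a) Up to an error bounded by $C\alpha^2e^{-c|x|}$ pointwise and by $C\alpha^{3/2}$ in $L^2$,
\begin{equation}
U=2\alpha\Big(\frac{\Gamma}{\int\varphi^4dx}\Big)^{1/2}\varphi(x)\,\sech[\alpha(\tau-z/v)]\;(1,\,1/\omega_0).
\label{shape}
\end{equation}

(b) Every $L^2$ solution $w$ of the equations linearized about (\ref{rigid}) satisfies $\|w(\tau)\|\le C(1+\alpha^2\tau)^3\|w(0)\|$ for $0\le\tau\le e^{c/\alpha}$.

(c) Let $1\le\tau_0\le e^{c/\alpha}$ and $0\le\delta\le c\tau_0^{-26}$. Every initial state within $H^2$ distance $\delta$ of (\ref{rigid}) generates an exact solution of Eqs.~(\ref{mb}) on $[0,\tau_0]$. It stays within $C\tau_0^{13}\delta+e^{-c/\alpha}$ of (\ref{rigid}), both in $L^2$ and pointwise.}

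For $\delta=0$ we obtain an exact LB of duration $1/\alpha$. It keeps its shape, speed and phase to exponential accuracy over the distance $ve^{c/\alpha}$, whereas its dispersion length is only of order $\alpha^{-2}$. Equation (\ref{shape}) also gives the guided form of the $2\pi$ rule: to leading order, the root-mean-square pulse area, weighted by $\varphi^2$, is $2\pi\sqrt\Gamma$. For $\nu=0$ this is $2\pi$.

The proof must deal with two obstacles. Every line of slope $1/v$ in the $(\omega,k)$ plane meets the continuum, so the pulse is embedded in the radiation spectrum \cite{cmyk}. Moreover, the conserved energy is unbounded in both directions, so it does not control perturbations. We first construct $U$ with an exponentially small residual. We then bound the radiation that passes through the pulse, treat the waves that move with it, and finally pass to the nonlinear problem. Below, $\lesssim$ hides constants independent of $\ep$ and of the spectral parameter, and $c>0$ may decrease from line to line.

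Write $(\E,b)$ as in (\ref{rigid}), with $u(\tau,\zeta,x)$ in place of $U$, where $\zeta=z-v\tau$. Let $D=-i\partial_\zeta$, with Fourier variable $\xi$, and let $M={\rm diag}(m,1)$. For $|b|<2$, direct substitution turns Eqs.~(\ref{mb}) into
\begin{equation}
iu_\tau=T(D)u+N(u),\qquad T(\xi)=L(k_0+\xi)-\omega_0-v\xi+\ep^2,
\label{ham}
\end{equation}
where
\[
L(k)=M^{-1}\begin{pmatrix}k-\Delta-g&1\\1&0\end{pmatrix},\qquad
MN=\frac{\partial h}{\partial u^*},\qquad
h=2\re(\E^*b)\Big(\sqrt{1-|b|^2/4}-1\Big).
\]
Inner products carry the weight $M$, which makes $L(k)$ self-adjoint. With $G=(H_\omega+k-\omega+1/\omega)^{-1}$, elimination of $b$ gives
\begin{equation}
(L(k)-\omega)^{-1}M^{-1}=\begin{pmatrix}G&G/\omega\\G/\omega&G/\omega^2-1/\omega\end{pmatrix}.
\label{schur}
\end{equation}
Thus $\Sigma$ is the set of $(\omega,k)$ with $\omega$ in the spectrum of $L(k)$. For small $\xi$ and $\ep$, the operator $T(\xi)$ has the simple guided eigenvalue
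\[
\ep^2+\mu\xi^2+O(\xi^3),\qquad \mu=\Gamma v^3/\omega_0^3>0,
\]
and the rest of its spectrum is at a fixed distance from zero. The normalized eigenvector $\Phi(\xi)$ is analytic, with $\Phi\equiv\Phi(0)=\sqrt v\,(\varphi,\varphi/\omega_0)$. We denote its projection by $\Pi(\xi)$.

To construct the pulse, we fix a small $r_0>0$ and solve
\begin{equation}
T(D)U+1_{|D|\le r_0}N(U)=0,\qquad U=1_{|D|\le r_0}U,
\label{trunc}
\end{equation}
by a long-wave fixed-point argument of the kind used in Ref.~\cite{fp}. Let $X$ be the space $H^2(\mathbb R^d)$ with weight $\exp(\sigma\sqrt{1+|x|^2})$, where $\sigma>0$ is small. Put $U=\ep V(y,x)$ with $y=\ep\zeta$. We work in the Banach algebra ${\cal A}$ with norm
\[
\|V\|_{\cal A}^2=\int(1+p^2)e^{2\sigma|p|}\|\hat V(p)\|_X^2\,dp ,
\]
and impose the symmetry $V(-y)=V(y)^*$, which (\ref{trunc}) respects.

Conjugation by the weight changes $H_\omega$ by a relatively bounded term of size $O(\sigma)$. Hence (\ref{schur}) is bounded on $X$ for $k$ near $k_0$ and $\omega$ on a small circle around $\omega_0$. By Cauchy's formula, $T(\xi)^{-1}M^{-1}$ equals $\Pi(\xi)M^{-1}$ divided by the guided eigenvalue, plus an operator uniformly bounded on $X$. It follows that, uniformly in $p$,
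\[
\ep^2\,1_{|\ep p|\le r_0}T(\ep p)^{-1}M^{-1}=(1+\mu p^2)^{-1}\Pi(0)M^{-1}+O(\ep).
\]
Indeed, the errors are $O(\ep|p|^3/(1+p^2)^2)$ from the eigenvalue, $O(\ep|p|/(1+p^2))$ from the projection, and $O(\ep^2)$ from the remainder and the cutoff.

Equation (\ref{trunc}) is therefore an $O(\ep)$ perturbation, in $C^1$ on bounded subsets of ${\cal A}$, of
\[
V+(1-\mu\partial_y^2)^{-1}\Pi(0)N_3(V)=0 .
\]
Here $N_3$ comes from the quartic part $-\frac14|b|^2\re(\E^*b)$ of $h$. The limit equation is solved by $V=A\Phi$, where
\[
A-\mu A''-\gamma|A|^2A=0,\qquad \gamma=\frac{v^2}{2\omega_0^3}\int\varphi^4dx,\qquad
A=\sqrt{2/\gamma}\,\sech(y/\sqrt\mu).
\]
For small $\sigma$ we have $A\Phi\in{\cal A}$, and the linearization there is the identity plus an operator with a Hilbert-Schmidt kernel in $p$. Its null space is spanned by $iA\Phi$ and $A'\Phi$, and the symmetry excludes it. The contraction principle now gives a solution $V=A\Phi+O(\ep)$ in ${\cal A}$. Since $\alpha=\ep v/\sqrt\mu$, this proves (a).

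The bound in ${\cal A}$ has three consequences. First, the residual $Q=T(D)U+N(U)=1_{|D|>r_0}N(U)$ and its first two $\zeta$ derivatives are $O(e^{-c/\ep})$ in $L^2\cap L^\infty$. Second, Sobolev's inequality shows that $\rho=|U|$ satisfies
\begin{equation}
\rho\lesssim\ep e^{-\sigma|x|},\qquad \sum_{n\in\mathbb Z}\ \sup_{n\le\zeta\le n+1,\ x}\rho^2\lesssim\ep .
\label{rho}
\end{equation}
Third, the linearized equation for $\psi=(\psi_1,\psi_2)=(w,w^*)$ reads
\[
i\psi_\tau=JS\psi,\qquad S=S_0+B,\qquad S_0={\rm diag}(T(D),T(-D)),\qquad J={\rm diag}(1,-1).
\]
Here $B$ is $M^{-1}$ times the Hessian of $h$ at $U$. It is a self-adjoint multiplication operator, and
\begin{equation}
|B|\lesssim\rho^2,\qquad \int e^{\sigma|\xi|/\ep}\sup_x|\hat B(\xi,x)|\,d\xi\lesssim\ep^2 .
\label{B}
\end{equation}

Our central estimate is
\begin{equation}
\|\psi\|\lesssim\ep^2\eta^{-2}F,\qquad F=\|(S-\lambda J)\psi\|+e^{-c/\ep}\|\psi\|,
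\label{key}
\end{equation}
for all $\psi$ in the domain of $S$ and all $\lambda$ with $0<\eta=\im\lambda\lesssim\ep^2$. At wavenumber $\xi$, the two components of $S_0-\lambda J$ are $L(k)-\omega\mp i\eta$, evaluated at the points
\[
(\omega,k)=P_\pm(\xi)=\big(\omega_0-\ep^2\pm(v\xi+\re\lambda),\ k_0\pm\xi\big).
\]
At $\ep=0$ these two points are four-wave-mixing partners.

We begin with radiation that does not move with the pulse, for which we prove a smoothing estimate in the sense of Kato \cite{kato}. Let $\theta(\xi)$ be a fixed cutoff with $1-\theta\in C_c^\infty$. If $P_+(\xi)$ stays a fixed distance from ${\cal C}$ on the support of $\theta$, we claim that
\begin{equation}
\|\rho\,\theta(D)(T(D)-\lambda)^{-1}\rho\|\lesssim\ep .
\label{smooth}
\end{equation}
Complex conjugation gives the same statement for $P_-$ and $T(-D)+\lambda$. To prove (\ref{smooth}), let $\omega(\xi)$ be the frequency of $P_+(\xi)$. Split $\theta$ smoothly into three parts: a fast part with $\omega^{-2}\le c_--c$, a slow part with $\omega^{-2}\ge c_++c$, and a part supported in a small neighborhood of $I$.

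For the fast or the slow part, let $f=\theta(D)\rho f_0$ and $u=(\E,b)=(T(D)-\lambda)^{-1}f$. By approximation we may take $f$ band-limited. Pairing the equation with $u$ at fixed $\zeta$ gives the flux identity
\[
-\tfrac12j'-\eta\|u(\zeta)\|^2=\im\langle f(\zeta),u(\zeta)\rangle,\qquad
j=\int\big[(1-vm)|\E|^2-v|b|^2\big]dx .
\]
Integrating over the line, and then over half-lines, we find $\sup|j|\le4\int|\langle f(\zeta),u(\zeta)\rangle|\,d\zeta$.

Take a real $\chi_1$ with $\|\chi_1\|=1$ and $\hat\chi_1\in C_c^\infty(-1,1)$. Let $\chi$ run over the translates of $l^{-1/2}\chi_1(\zeta/l)$, and put $[u]=\sup_\chi\|\chi u\|$. The second row of the equation gives
\[
\|\chi\E-\omega(D)(\chi b)\|\le C(l^{-1}+\eta)[u]+C\|f\|,
\]
with $C$ independent of $l\ge1$. Multiplication by $\chi$ widens the spectrum of $b$ by at most $1/l$. Up to the error just displayed, and for large $l$, we thus have $\|\chi b\|\le(c_--c)^{1/2}\|\chi\E\|$ in the fast case and $\|\chi\E\|\le(c_++c)^{-1/2}\|\chi b\|$ in the slow case. Since $vc_-\le1-vm\le vc_+$, in both cases
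\[
\Big|\int\chi^2j\,d\zeta\Big|\ge c\|\chi u\|^2-C(l^{-1}+\eta)^2[u]^2-C\|f\|^2 .
\]
Fix $l$ large and take the supremum over $\chi$. With the bound on $j$, this yields $[u]\lesssim\sum_n\|f\|_{L^2(n<\zeta<n+1)}$. The operator $\theta(D)$ is convolution with a measure of bounded total variation, so (\ref{rho}) bounds this sum by $C\ep^{1/2}\|f_0\|$. Also $\|\rho u\|\lesssim\ep^{1/2}[u]$ by (\ref{rho}). This proves (\ref{smooth}) for these two parts.

Near $I$ we use the limiting absorption principle, including the threshold \cite{agm,jn}. It states that if a Schr\"odinger operator $H$ with a real, bounded, compactly supported potential in $d=1,2$ has no bounded zero-energy solution, then $e^{-\sigma|x|}(H-s)^{-1}e^{-\sigma|x|}$ is uniformly bounded for $\im s>0$, outside any neighborhood of its finitely many negative eigenvalues. By (ii) this applies to $H_\omega$ for $\omega\in I$. A Neumann series extends it to a complex neighborhood of $I$, and analytic perturbation theory applies near the eigenvalues.

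Thus (\ref{schur}), at frequency $\omega+i\eta$, is the sum of a remainder that is bounded between the weights and of pole terms $R_j(\omega+i\eta)/[k-K_j(\omega+i\eta)]$ with analytic residues. By (\ref{rho}), the remainder contributes $O(\ep^2)$ to (\ref{smooth}). Away from ${\cal C}$, either a denominator or its $\xi$ derivative $1-vK_j'$ is bounded away from zero. After a finite smooth partition in $\omega$, each pole term is therefore a smooth compactly supported symbol with uniform bounds, possibly multiplied by $1/(\xi-\xi_j)$ with $\xi_j$ nonreal. The Fourier transform of the last factor is bounded independently of $\xi_j$. Hence each pole term has a uniformly bounded operator-valued kernel in $\zeta$, and contributes at most $C\int\sup_x\rho^2d\zeta\lesssim\ep$. This completes the proof of (\ref{smooth}).

Now put $f=(S-\lambda J)\psi$. Suppose that $\psi=\theta(D)\psi$ and that (\ref{smooth}) applies to both components. From $\psi=\theta(S_0-\lambda J)^{-1}(f-B\psi)$ and $|B|\lesssim\rho^2$ we obtain $\|\rho\psi\|\lesssim\ep\|f\|/\eta+\ep\|\rho\psi\|$. The last term is absorbed, and so
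\begin{equation}
\|\psi\|\lesssim(\|f\|+\ep\|\rho\psi\|)/\eta\lesssim\ep^2\eta^{-2}\|f\| .
\label{outer}
\end{equation}

We next separate the waves that move with the pulse. There are finitely many real pairs $(\lambda_*,\xi_*)$ for which, at $\ep=0$, one of $P_\pm$ lies in ${\cal C}$. Near a point of ${\cal C}$, the set $\Sigma$ is a finite union of analytic arcs. None is a segment of slope $1/v$, because ${\cal C}$ is finite. Using also (iii), we can choose a small $r$ such that $P_\pm(\xi)\notin\Sigma$ for $0<|\xi-\xi_*|\le5r$ when $\lambda=\lambda_*$ and $\ep=0$. We then choose a small $r'$ such that $S_0-\lambda J$ has a uniformly bounded inverse on the bands $r\le|\xi-\xi_*|\le5r$ whenever $|\re\lambda-\lambda_*|\le r'$ and $\ep$ is small. If $\re\lambda$ is farther than $r'$ from every $\lambda_*$, then (\ref{outer}) with $\theta=1$ proves (\ref{key}).

Otherwise we use exponential weights of Combes-Thomas type \cite{ct}, here in the wavenumber. Let $\Theta(\xi)$ vanish outside the bands belonging to $\lambda_*$, equal $\sigma r$ for $2r\le|\xi-\xi_*|\le4r$, and be linear in between. By (\ref{B}), $\|e^{\Theta(D)/\ep}Be^{-\Theta(D)/\ep}\|\lesssim\ep^2$. Inverting $S_0-\lambda J$ on the bands gives
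\[
\|e^{\Theta(D)/\ep}\psi\|\lesssim\|\psi\|+e^{\sigma r/\ep}\|f\|+\ep^2\|e^{\Theta(D)/\ep}\psi\| .
\]
Hence the part of $\psi$ with $2r\le|\xi-\xi_*|\le4r$ has norm $O(F)$.

Cut $\psi$ sharply at $|\xi-\xi_*|=3r$. Any other part of $\psi$ needs a wavenumber transfer of at least $r$ to cross a cut, and by (\ref{B}) this costs a factor $e^{-\sigma r/\ep}$. Each piece therefore satisfies $\|(S-\lambda J)\psi\|\lesssim F$ on its own, where we keep the name $\psi$ for the piece and leave $F$ unchanged. The outer piece is covered by (\ref{outer}). For an inner piece, the forms of $S$ and $J$ are real, so pairing with $\psi$ gives
\begin{equation}
|\langle J\psi,\psi\rangle|\lesssim F\|\psi\|/\eta,\qquad
|\langle S\psi,\psi\rangle|\lesssim|\lambda|F\|\psi\|/\eta .
\label{forms}
\end{equation}

Suppose first that $(\lambda_*,\xi_*)\ne(0,0)$. By (iii), one component of $S_0-\lambda J$ has a bounded inverse on the inner piece. Suppose next that $(\lambda_*,\xi_*)=(0,0)$ and $|\re\lambda|\ge\kappa\ep^2$, with $\kappa$ a large constant. Since the guided eigenvalue is positive, one component then has an inverse of norm at most $1/(\kappa\ep^2)$. In both situations that component obeys $\|\psi_i\|\le\frac14\|\psi\|+CF/\ep^2$. Consequently
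\[
|\langle J\psi,\psi\rangle|\ge\|\psi\|^2-2\|\psi_i\|^2\ge\tfrac34\|\psi\|^2-CF^2/\ep^4,
\]
and (\ref{forms}) gives $\|\psi\|\lesssim F/\eta$.

There remains the core, $|\xi|\le3r$ and $|\lambda|\lesssim\ep^2$. Let $Z_1$ and $Z_2$ be the phase and translation modes $(iU,-iU^*)$ and $(U_\zeta,U_\zeta^*)$, cut to $|\xi|\le3r$ and normalized. Their Gram matrix is the identity up to $O(\ep)$, and $\langle JZ_j,Z_1\rangle=0$ for $j=1,2$. Differentiating the residual $Q$ along the two symmetries gives $\|SZ_j\|\lesssim e^{-c/\ep}$. Since $J$ commutes with $S_0$, we also have $\|SJZ_j\|\lesssim\ep^2$.

Write $\psi=t_1Z_1+t_2Z_2+\psi^\perp$, with $\psi^\perp$ orthogonal to both modes, and put $Y=F+\ep^2\|\psi^\perp\|$. Pairing the equation with $JZ_j$ and with $Z_1$ gives, respectively,
\begin{equation}
|\lambda|(|t_1|+|t_2|)\lesssim Y,\qquad |\langle\psi^\perp,JZ_1\rangle|\lesssim F/|\lambda| .
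\label{mod}
\end{equation}
The equation itself then shows that $\|S_0\psi^\perp\|\lesssim Y$. Hence $\psi^\perp$ differs by $O(Y)$ from its guided part, whose Fourier transform we write as $(\hat a_1(\xi)\Phi(\xi),\hat a_2(\xi)\Phi(-\xi))$. Put $a_\pm=(a_1\pm a_2)/\sqrt2$ and $\|a\|_\ep^2=\|a'\|^2+\ep^2\|a\|^2$. Using $\Phi(\xi)=\Phi+O(r)$ and part (a), we find
\[
\langle S\psi^\perp,\psi^\perp\rangle=q(a)+O(r+\ep)\|a\|_\ep^2+O(Y^2),
\]
where, with $A=A(\ep\zeta)$,
\[
q(a)=\int\Big[\mu|a_+'|^2+\ep^2(1-3\gamma A^2)|a_+|^2+\mu|a_-'|^2+\ep^2(1-\gamma A^2)|a_-|^2\Big]d\zeta .
\]

This is the second variation at the cubic Schr\"odinger soliton. Weinstein's coercivity theorem \cite{wei} states that $q(a)\ge c\|a\|_\ep^2-C\ep^2\pi(a)^2$, where $\pi(a)$ is the total size of the $L^2$ projections of $a_-$ on $A$, of $a_+$ on $A'$, and of $a_+$ on $A$. To leading order these three directions are $Z_1$, $Z_2$ and $JZ_1$. Orthogonality and (\ref{mod}) therefore give $\pi(a)\lesssim(r+\ep)\|a\|+Y+F/|\lambda|$. The constants multiplying $r$ do not depend on $r$, so we may fix $r$ small enough to absorb those terms.

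The forms $\langle S\psi^\perp,\psi^\perp\rangle$ and $\langle S\psi,\psi\rangle$ differ by $O(F\|\psi\|)$. From (\ref{forms}) we conclude that
\[
\ep^2\|\psi^\perp\|^2\lesssim|\lambda|F\|\psi\|/\eta+\ep^2F^2/|\lambda|^2 .
\]
By (\ref{mod}), $\|\psi\|\lesssim Y/|\lambda|$. Since $|\lambda|\ge\eta$, it follows that $\|\psi\|^2\lesssim\ep^2\eta^{-2}F\|\psi\|+\ep^4\eta^{-4}F^2$. Adding the pieces proves (\ref{key}).

We now return to the time domain by the standard Plancherel argument \cite{hs}. For $\eta\ge\eta_0=e^{-c/(3\ep)}$, the second term of $F$ in (\ref{key}) is absorbed. For $\im\lambda\ge2\|B\|$, a Neumann series bounds the resolvent of $JS$ by $2/\im\lambda$. By connectedness the whole half-plane $\im\lambda\ge\eta_0$ is free of spectrum, and
\[
\sup_{\im\lambda\ge\eta}\|(JS-\lambda)^{-1}\|\lesssim\ep^2/\eta^2,\qquad \eta_0\le\eta\le\ep^2 .
\]
The Laplace transform of $\psi(\tau)$ is $1-(JS-\lambda)^{-1}JB$ applied to that of the free evolution $e^{-i\tau JS_0}\psi(0)$, which is unitary. The Paley-Wiener theorem gives
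\[
\|e^{-\eta\tau}\psi\|_{L^2(\tau>0)}\lesssim(\ep^2/\eta)^2\eta^{-1/2}\|\psi(0)\| .
\]
We insert this in Duhamel's inequality $\|\psi(\tau)\|\le\|\psi(0)\|+\|B\|\int_0^\tau\|\psi\|$, and obtain $\|\psi(\tau)\|\lesssim e^{\eta\tau}(\ep^2/\eta)^3\|\psi(0)\|$. The choice $\eta=\min(\ep^2,1/\tau)$ proves (b).

To prove (c), we write $u=U+w$, so that
\begin{equation}
iw_\tau=T(D)w+N'(U)w+f,\qquad f=Q+N(U+w)-N(U)-N'(U)w .
\label{nl}
\end{equation}
We use the norm
\[
\|w\|_*=\sup_{0\le\tau\le\tau_0}\big(\|w\|+\|w_\tau\|+\|w_{\zeta\zeta}\|+\|w\|_\infty\big).
\]
First regard $f$ as given, and put $\delta'=\|w(0)\|_{H^2}+\|f\|_*$. Part (b), applied to the linear equation and to its $\tau$ derivative, gives $\|w\|+\|w_\tau\|\lesssim\tau_0^4\delta'$. Each $\zeta$ derivative adds a source of lower order with bounded coefficients, and costs another factor $\tau_0^4$. Thus $\|w_{\zeta\zeta}\|\lesssim\tau_0^{12}\delta'$.

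The first row of the equation now bounds $\Delta w_\E$. Hence $w_\E$ is $O(\tau_0^{12}\delta')$ in $H^2(\mathbb R^{1+d})$, which embeds in $L^\infty$ for $d\le2$. The second row is an ordinary differential equation for $w_b$ along the lines $z={\rm const}$. Apart from a phase rotation its coefficient is $O(\rho^2)$, whose integral along such a line is $O(\ep)$ by (\ref{rho}). Gronwall's inequality gives $\|w_b\|_\infty\lesssim\tau_0^{13}\delta'$. Altogether,
\[
\|w\|_*\lesssim\tau_0^{13}\big(\|w(0)\|_{H^2}+\|f\|_*\big).
\]

For the source in (\ref{nl}) and small $\|w\|_*$, Taylor's formula and the inequality $\|w_\zeta\|_{L^4}^2\lesssim\|w\|_\infty\|w_{\zeta\zeta}\|$ give $\|f\|_*\lesssim e^{-c_1/\ep}+\|w\|_*^2$, with a fixed $c_1>0$. The iteration of (\ref{nl}) therefore preserves the ball of radius $R=C\tau_0^{13}(\delta+e^{-c_1/\ep})$, provided that $\tau_0^{13}R$ is small. This holds under the hypotheses of (c) when $c$ is small enough. The ball is complete for the distance $\sup_\tau\|w-\tilde w\|$, in which the iteration contracts by a factor $O(\tau_0^4R)$. Its fixed point has $|b|<2$, and so solves Eqs.~(\ref{mb}). The theorem is proved.

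It remains to check the three cases. We use two facts about $-\Delta-ag$ in $d\le2$. For $a<0$ there is neither a mode nor a bounded zero-energy solution, since such a solution would satisfy $\int(|\nabla u|^2+|a|g|u|^2)\,dx=0$. For $a>0$ there is always a mode, and each cutoff value of $a$ adds another. Indeed, a bounded zero-energy solution, cut off far away (logarithmically if $d=2$), joins the existing modes in a negative subspace as soon as $a$ increases. In particular, the cutoff values are discrete.

In case (A), $0\le g\le1/4$ and $\omega_0^{-2}=25/36$ give $c_-\ge4/9$ and $c_+\le17/18$. Thus $I\subset\{1<|\omega|\le3/2\}$. On the negative part of $I$ we have $a=1+\omega<0$, so there is nothing to check. The profile lies below a step of height $\beta^2$ and half-width $\beta^{-1}\ln(1+\sqrt2)$. Since $\sqrt3\ln(1+\sqrt2)<\pi/2$, the guide has a single mode for $0<a\le3$, which proves (ii).

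For $1\le\omega\le3/2$, this mode $\phi$ is the convolution of the nonnegative function $ag\phi$ with $e^{-\sqrt{\Lambda_1}|x|}/(2\sqrt{\Lambda_1})$. Hence $|\phi'|\le\sqrt{\Lambda_1}\,\phi$, and $a\langle g\rangle=\Lambda_1+\int\phi'^2dx\le2\Lambda_1$. The gap to the rest of the spectrum is $\Lambda_1$, so second-order perturbation theory gives
\[
\Lambda_1''\le\frac{2\langle g^2\rangle}{\Lambda_1}\le\frac{\langle g\rangle}{2\Lambda_1}\le\frac1a\le\frac12<\frac{2}{\omega^3}.
\]
Thus $K_1''<0$ on $[1,3/2]$, and ${\cal C}$ consists of the carrier alone. This proves (i) and (iii).

In case (B), rescaling $x$ shows that the cutoff values do not depend on $\beta$ and that each $\Lambda_j$ is proportional to $\beta^2$. Choose $\omega_0>1$ so that $1+\omega_0$ is not a cutoff value. As $\beta\to0$, we have $c_\pm\to\omega_0^{-2}$, the set $I$ shrinks to $\pm\omega_0$, and $K_j''\to-2/\omega^3$ near $\omega_0$. There are no modes near $-\omega_0$. This gives (i), (ii) and the finiteness of ${\cal C}$. The carrier is the only point of ${\cal C}$ on the first branch. For a point on a higher branch, concavity gives
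\[
2k_0-K_j(\omega)>2K_1(\omega_0)-K_1(\omega)\ge K_1(2\omega_0-\omega),
\]
so its partner lies above the top branch, as (iii) requires.

In case (C), conditions (i) and (ii) are immediate, and ${\cal C}$ consists of the guided waves with $\omega=\pm\omega_0$. The partners of the higher modes at $+\omega_0$ lie above the top branch. The partner of the $j$th mode at $-\omega_0$ has $\omega=3\omega_0$ and
\[
k-\omega+1/\omega=2\Lambda_1-\Lambda_j-8/(3\omega_0).
\]
For $\omega_0>8/(3\Lambda_1)$ this is positive, so the partner is outside the continuum. It equals one of the $\Lambda_l$ for only finitely many $\omega_0$.

In practical terms, the theorem calls for a pulse tuned to the blue side of the resonance by many bandwidths, launched in the fundamental mode with the amplitude (\ref{shape}). The guide need not be matched to the pulse or be single-mode, and the dopant need not be confined to the core. The constants have not been evaluated numerically and the exponents in (b) and (c) have not been optimized. The perturbations allowed in (c) shrink as the distance grows. We make no claim about infinite distances or about pulses at exact resonance. As in Ref.~\cite{bkm}, atomic relaxation is neglected, and it would impose its own limit on the range.

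In summary, index-guided SIT media support 2D and 3D light bullets which solve the full Maxwell-Bloch equations (\ref{mb}). Radiation and residual excitation of the atoms remain exponentially small over exponentially long distances, and sufficiently small perturbations grow at most polynomially over that range.

\end{document}
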